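\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{A Meta-Theorem for Token Sliding on Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a family of subtrees of a tree, and call a vertex set a cover if it meets every member of $\cF$.
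Under Token Sliding, a cover changes by moving one of its vertices along an edge to a vertex outside the cover.
Polynomial-time algorithms for reachability were known when $\cF$ consists of all edges or, more generally, of all paths on $k$ vertices.
We give one for every family definable in counting monadic second-order logic.
On trees of order $n$, it decides reachability and finds a sequence of slides in $f(\varphi)\,n^5$ time, where $\varphi$ is the defining formula.
For an arbitrary family, the problem is fixed-parameter tractable in the maximum degree.
For $k$-path vertex covers, we find sequences of length $O(n^5)$ for all $k$, which answers a question of Hoang.
Rigid tokens do not determine reachability in this generality.
We prove instead that two covers are reachable from one another exactly when, at every vertex, each of them can reproduce the token counts of the other in the branches at that vertex.
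The problem becomes $\PSPACE$-complete for arbitrary families on stars, and for one finite family of connected forbidden subgraphs on subcubic cacti.
\end{abstract}

\section{Introduction}\label{sec:intro}

Combinatorial reconfiguration studies when two solutions of a problem are linked by a chain of solutions in which consecutive members differ only slightly; see the surveys~\cite{Heuvel,Nishimura}.
In the \emph{Token Sliding} model of Hearn and Demaine~\cite{HearnDemaine}, a solution is a set of vertices, each carrying one token, and a move shifts a token along an edge to a vertex without a token.
A sequence of moves through solutions is a \emph{TS-sequence}.
For independent sets, deciding whether a TS-sequence exists is $\PSPACE$-complete already on graphs of bounded bandwidth~\cite{Wrochna}.
Trees are therefore a basic case, and on trees the problems have been solved one at a time.

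Many of these problems have a common form.
We are given a family $\cF$ of nonempty connected vertex sets, called \emph{obstructions}, and the solutions are the \emph{covers}, that is, the vertex sets meeting every obstruction.
Edges give vertex covers and, after taking complements, independent sets.
Paths on $k$ vertices give \emph{$k$-path vertex covers} ($k$-PVCs).
Closed neighborhoods give dominating sets, and paths between terminal pairs give multicuts.
For a class $\Pi$ of graphs closed under induced subgraphs and disjoint unions, the connected sets inducing a graph outside $\Pi$ give the sets whose deletion leaves a graph in $\Pi$.

Demaine et al.~\cite{Demaine} solved the case of independent sets on trees in linear time.
Hoang, Suzuki and Yagita~\cite{HSY} introduced the reconfiguration of $k$-PVCs and asked for its complexity on trees under Token Sliding.
After treating caterpillars for $k\geq4$~\cite{Hoang23}, Hoang~\cite{Hoang26} recently gave an $O(kn^2)$-time decision algorithm for all trees of order $n$.
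The bound he proves on the length of his TS-sequences is exponential, and he asks whether sequences of polynomial length can be found in polynomial time for each fixed $k\geq3$.
These algorithms find the \emph{rigid} tokens, which can never move, and then use the fact that two solutions of equal size without rigid tokens are reachable from one another.

Two lines of work treat many problems at once.
Křišťan and Svoboda~\cite{KS} consider arbitrary families of subtrees, but, like Bonamy, Dorbec and Ouvrard~\cite{BDO}, they allow several tokens on one vertex.
In that model, any two covers of equal size are reachable from one another, and they compute a shortest sequence.
In the model with at most one token per vertex, logical meta-theorems need further restrictions.
Mouawad et al.~\cite{MNRW} bound the length of the sequence in addition to the treewidth.
Without such a bound, Gima et al.~\cite{Gima} show that Token Sliding for solutions defined in monadic second-order logic is $\PSPACE$-complete on graphs of treedepth four.
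As far as we know, no general algorithm was known for covers of trees with at most one token per vertex.

\subsection{Our Results}\label{sec:results}

Our main result applies to every family of obstructions definable in \emph{counting monadic second-order logic} (CMSO).
This logic quantifies over vertices and vertex sets, and it can test adjacency, vertex colors, and the size of a set modulo a constant.
A formula $\varphi(X)$ defines the family of all nonempty connected sets $X$ satisfying $\varphi$.

\begin{theorem}\label{thm:cmso}
There are a computable function $f$ and an algorithm with the following property.
Given a CMSO formula $\varphi(X)$, a vertex-colored tree of order $n$, and two covers $S,S'$ of the family defined by $\varphi$, the algorithm outputs a TS-sequence from $S$ to $S'$, or reports that none exists, in $f(\varphi)\,n^5$ time.
In particular, the sequence has at most $f(\varphi)\,n^5$ slides.
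\end{theorem}

The theorem covers the deletion sets for every CMSO-definable class $\Pi$ as above and, by taking complements, the sets inducing a graph in $\Pi$.
For example, $\Pi$ may be given by any finite list of connected forbidden subgraphs or minors.
Neither the number of tokens nor the degree of the tree is restricted.
When the degree is bounded, no assumption on the family is needed.

\begin{theorem}\label{thm:degree}
Let $\cF$ be any family of obstructions in a tree of order $n$ and maximum degree $\Delta$, given by an oracle that recognizes covers.
For two covers $S,S'$, one can find a TS-sequence from $S$ to $S'$ with $O(2^\Delta n^5)$ slides, or report that no TS-sequence exists, in $O(4^\Delta n^5)$ time and with $O(2^\Delta n^3)$ queries.
\end{theorem}

For several standard families, the bound does not depend on the parameter of the family.

\begin{theorem}\label{thm:uniform}
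On trees of order $n$, one can find a TS-sequence between two covers, or report that none exists, in $O(n^5)$ time when the obstructions are
\begin{enumerate}[(a)]
\item all paths on $k$ vertices ($k$-path vertex cover);
\item all connected sets of $k$ vertices (component order connectivity);
\item all stars with $k$ leaves (bounded-degree deletion); or
\item any given balls, with arbitrary centers and radii (distance domination).
\end{enumerate}
Here $k\geq2$ and the balls are part of the input.
\end{theorem}

Part (a) answers Hoang's question on sequences of polynomial length, although his algorithm remains faster for the decision problem alone.

The method of rigid tokens cannot prove these theorems.
Already for one forbidden tree, two covers of equal size without rigid tokens need not be reachable from one another (Example~\ref{ex:rigid}).
We replace it by a characterization that holds for every family.
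The \emph{profile} of a cover at a vertex $v$ of a tree $T$ lists its number of tokens in each component of $T-v$.

\begin{theorem}\label{thm:char}
Let $\cF$ be any family of obstructions in a tree, and let $S,S'$ be covers of equal size.
There is a TS-sequence from $S$ to $S'$ if and only if, for every vertex $v$, some cover reachable from $S$ has the profile of $S'$ at $v$ and some cover reachable from $S'$ has the profile of $S$ at $v$.
\end{theorem}

The proofs have two main ingredients.
\begin{itemize}
\item We bring each branch of the tree into a form, called a \emph{ladder}, in which it takes in or gives out a token with fewer than $n$ slides.
Seen from outside, a ladder is a counter with a lower and an upper limit, and it can obstruct other tokens only at its lower limit.
We walk around the tree and rebuild each ladder from the ladders behind it.
The ladders never get worse, so the process stops after polynomially many steps, and at that point it has found every reachable profile.
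Ladders generalize the chains of prescribed sets that Hoang~\cite{Hoang26} uses on properly rooted subtrees.
Numerical summaries of branches, in the form of capacities, were used by Francis and Prabhakaran~\cite{FP} for independent sets of block graphs.
\item With ladders on all branches at a vertex, moving tokens through that vertex is a token jumping problem on its neighbors.
We solve it by partitioning the neighbors into chains and pushing tokens to the front of each chain.
Ismaili Alaoui~\cite{Alaoui} uses this device for independent sets, and Gima et al.~\cite{Gima} use a related grouping into types for graphs of bounded neighborhood diversity.
\end{itemize}

Finally, we show that the hypotheses of Theorems~\ref{thm:cmso} and~\ref{thm:degree} are needed.
A \emph{cactus} is a connected graph in which each edge lies on at most one cycle.

\begin{theorem}\label{thm:hard}
The following statements hold under Token Sliding.
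\begin{enumerate}[(a)]
\item Reachability of covers is $\PSPACE$-complete on stars, even if the obstructions are listed and each is a path on three vertices.
\item On stars of degree $\Delta$, some families have two covers whose shortest TS-sequence has $2^{\Omega(\Delta)}$ slides.
\item There is a finite family $\cG$ of connected graphs such that reachability is $\PSPACE$-complete on cacti of maximum degree three when the obstructions are the vertex sets of the subgraphs isomorphic to members of $\cG$.
\end{enumerate}
\end{theorem}

Connectivity of the obstructions cannot be dropped either (Remark~\ref{rem:disconnected}).

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:char} proves Theorem~\ref{thm:char}.
Section~\ref{sec:alg} turns that proof into the three algorithms.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:concl} lists some questions.

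\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation}

In Sections~\ref{sec:prelim}--\ref{sec:alg}, $T$ is a tree of order $n\geq2$ and $\cF$ is a family of nonempty connected subsets of $V(T)$.
We write $N(v)$ for the set of neighbors of $v$, and we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.
An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices.
Its \emph{branch} $T^u_v$ is the vertex set of the component of $T-u$ containing $v$.
Thus, $T^u_v$ and $T^v_u$ partition $V(T)$.
For an integer vector $b$, we write $|b|$ for the sum of its coordinates and $\supp b$ for the set of indices of its nonzero coordinates.
The unit vector with index $w$ is $e_w$.

\subsection{Token Sliding on Covers}

A vertex set is \emph{free} if it contains no obstruction.
A \emph{cover of} $W\subseteq V(T)$ is a set $Z\subseteq W$ such that $W\setminus Z$ is free, and a \emph{cover} is a cover of $V(T)$.
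A \emph{slide} $u\to v$ replaces $Z$ by $Z-u+v$, where $uv$ is an edge, $u\in Z$ and $v\notin Z$.
A \emph{TS-sequence in $W$} is a sequence of covers of $W$ in which consecutive members differ by a slide.
TS-sequences can be reversed.
We write $[S]$ for the set of covers reachable from a cover $S$.

All covers of $V(T)$ considered together have the same size $K$.
The profile of such a cover $X$ at $v$ is the vector
\[
p_v(X)=\bigl(|X\cap T^v_w|\bigr)_{w\in N(v)}.
\]
We call a vector $p\in\mathbb Z^{N(v)}$ \emph{occupied} if $|p|=K-1$ and \emph{vacant} if $|p|=K$.
Hence, $p_v(X)$ is occupied if $v\in X$ and vacant otherwise.
A slide $u\to v$ adds $e_v$ to the profile at $u$, subtracts $e_u$ from the profile at $v$, and changes no other profile.

The \emph{shadow} of a cover $Z$ of $T^u_v$ is empty if $v\in Z$.
Otherwise, it is the vertex set of the component containing $v$ in the forest induced by $T^u_v\setminus Z$.
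Every shadow is free.
Branches interact only through their shadows.

\begin{lemma}\label{lem:glue}
Let $A\subseteq N(v)$ and $W=\{v\}\cup\bigcup_{w\in A}T^v_w$.
For $w\in A$, let $Z_w$ be a cover of $T^v_w$ with shadow $H_w$, and let $Z=\bigcup_{w\in A}Z_w$.
Then $Z+v$ is a cover of $W$.
The set $Z$ is a cover of $W$ if and only if $\{v\}\cup\bigcup_{w\in A}H_w$ is free.
\end{lemma}

\begin{proof}
Since obstructions are connected, a set is free exactly when its components are free.
The component of $v$ in $W\setminus Z$ is $\{v\}\cup\bigcup_{w\in A}H_w$.
Every other component of $W\setminus Z$, and every component of $W\setminus(Z+v)$, lies in one of the free sets $T^v_w\setminus Z_w$.
\end{proof}

The next example shows that the Key Lemma of~\cite{Hoang26} does not extend from forbidden paths to forbidden trees.

\begin{example}\label{ex:rigid}
Let $F$ be a path on six vertices with an additional leaf at its second vertex.
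Let $T$ consist of a vertex $v$ and four paths $P_1,P_2,Q_1,Q_2$ on three vertices each, where $v$ is adjacent to an end of each $P_i$ and to the middle of each $Q_j$.
The copies of $F$ in $T$ have the four vertex sets $P_i\cup\{v\}\cup Q_j$.
A cover with two tokens that avoids $v$ therefore meets both $P_1$ and $P_2$, or both $Q_1$ and $Q_2$.
Covers of these two kinds have no rigid tokens, since each token can move inside its path.
However, a token that enters $v$ from $P_i$ can leave $v$ only by returning to $P_i$, so the two kinds are not reachable from one another.
\end{example}

\section{Characterization of Reachability}\label{sec:char}

We first define ladders and show how to build one from smaller ladders.
We then apply this construction repeatedly along a walk around the tree.
The state in which the walk stabilizes gives Theorem~\ref{thm:char}.

\subsection{Ladders and Local Graphs}

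\begin{definition}
A \emph{ladder} for an arc $(u,v)$ is a sequence $Z_l,\dots,Z_h$ of covers of $T^u_v$, its \emph{rungs}, with $|Z_t|=t$ and the following property.
For $l\leq t<h$, we have $v\in Z_{t+1}$, and a TS-sequence in $T^u_v$ with fewer than $|T^u_v|$ slides leads from $Z_t$ to $Z_{t+1}-v$.
These sequences are stored with the ladder.
The \emph{label} of the ladder is $(l,h,H)$, where $H$ is the shadow of the \emph{bottom rung} $Z_l$.
\end{definition}

Every rung other than the bottom rung has an empty shadow.
A single cover of $T^u_v$ is a ladder with one rung.

Fix a vertex $v$ and a ladder for every arc $(v,w)$, with label $(l_{vw},h_{vw},H_{vw})$.
For $A\subseteq N(v)$, a vector $b\in\mathbb Z^A$ is \emph{in range} if $l_{vw}\leq b_w\leq h_{vw}$ for all $w\in A$.
For such a vector, let $Z_v(b)$ be the union, over $w\in A$, of the rung of $(v,w)$ with $b_w$ tokens, and let
\[
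H_v(b)=\{v\}\cup\bigcup\{H_{vw}:w\in A,\ b_w=l_{vw}\}.
\]
Increasing or deleting a coordinate of $b$ can only shrink $H_v(b)$.

\begin{lemma}\label{lem:realize}
Let $b\in\mathbb Z^A$ be in range, and let $W=\{v\}\cup\bigcup_{w\in A}T^v_w$.
\begin{enumerate}[(a)]
\item The set $Z_v(b)+v$ is a cover of $W$, and $Z_v(b)$ is a cover of $W$ if and only if $H_v(b)$ is free.
\item If $b+e_w$ is in range and $H_v(b+e_w)$ is free, then a TS-sequence in $W$ with at most $|T^v_w|$ slides leads from $Z_v(b)+v$ to $Z_v(b+e_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:glue}.
For (b), we keep the token on $v$ and execute the stored sequence of $(v,w)$ that starts at the rung with $b_w$ tokens.
All resulting sets are covers of $W$ by Lemma~\ref{lem:glue}.
The branch now holds the next rung without $w$.
The slide $v\to w$ gives $Z_v(b+e_w)$, which is a cover of $W$ by (a).
\end{proof}

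\begin{definition}
The vertices of the \emph{local graph} $L_v$ are the vectors $p\in\mathbb Z^{N(v)}$ in range that are occupied, or are vacant with $H_v(p)$ free.
Two of them are adjacent if they differ by a unit vector.
For $p\in L_v$, let $X_v(p)=Z_v(p)+v$ if $p$ is occupied and $X_v(p)=Z_v(p)$ if $p$ is vacant.
\end{definition}

By Lemma~\ref{lem:realize}, $X_v(p)$ is a cover with profile $p$ at $v$, and each edge $pp'$ of $L_v$ gives a TS-sequence of at most $n$ slides between $X_v(p)$ and $X_v(p')$.
The graph $L_v$ depends only on the labels.

We identify a component $C$ of $L_v$ with its vertex set.
For $u\in N(v)$, a vector $p\in C$ is \emph{$u$-extremal} if $p_u$ is maximum in $C$ and, subject to this, $p$ is occupied whenever possible.
Such a vector puts as few tokens as possible in $T^u_v$, and it is the start of a ladder for that branch.

\begin{lemma}\label{lem:build}
Let $C$ be a component of $L_v$, let $u\in N(v)$, and let $p\in C$ be $u$-extremal.
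There is a ladder for $(u,v)$ with bottom rung $X_v(p)\cap T^u_v$, each of whose rungs restricts to a rung of $(v,w)$ for every $w\in N(v)-u$.
Its label is given by
\begin{align}
l_{uv}&=K-\max\{q_u:q\in C\},\label{eq:l}\\
H_{uv}&=\begin{cases}
\emptyset,&\text{if an occupied vector of $C$ attains this maximum},\\
\{v\}\cup\bigcup_{w\in N(v)-u}H_{vw},&\text{otherwise},
\end{cases}\label{eq:H}\\
h_{uv}&=\begin{cases}
l_{uv},&\text{if $C$ has no vacant vector},\\
1+\sum_{w\in N(v)-u}h_{vw},&\text{otherwise}.
\end{cases}\label{eq:h}
\end{align}
Moreover, if $H_{uv}\neq\emptyset$, then every $q\in C$ attaining the maximum in~\eqref{eq:l} satisfies
\begin{equation}\label{eq:tight}
q\text{ is vacant and }q_w=l_{vw}\text{ for all }w\in N(v)-u,
\quad\text{so that}\quad l_{uv}=\sum_{w\in N(v)-u}l_{vw}.
\end{equation}
\end{lemma}

\begin{proof}
We start from $p$ and push tokens through $v$ into the branches other than $T^v_u$.
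Suppose first that no occupied vector attains the maximum in~\eqref{eq:l}, and let $q$ attain it.
If $q_w>l_{vw}$ for some $w\neq u$, then $q-e_w$ is an occupied vector of $C$ attaining the maximum.
This contradiction proves~\eqref{eq:tight}.
It also shows that the shadow of $X_v(p)\cap T^u_v$ is given by~\eqref{eq:H}, and the size of this set is $K-p_u$.

If $C$ has no vacant vector, we take the ladder with this single rung.
Otherwise, let $b^0$ be $p$ without its coordinate $u$.
We choose vectors $b^0,b^1,\dots,b^g$, each obtained from the preceding one by adding a unit vector, with $b^g=(h_{vw})_{w\in N(v)-u}$.
\begin{itemize}
\item \textbf{Case 1: $p$ is vacant.}
Any choice will do.
The set $H_v(b^0)\subseteq H_v(p)$ is free, and hence so is every $H_v(b^i)$.
The rungs are $Z_v(b^0),\ Z_v(b^0)+v,\ Z_v(b^1)+v,\ \dots,\ Z_v(b^g)+v$.
\item \textbf{Case 2: $p$ is occupied.}
Since $C\neq\{p\}$, the vector $p$ has a neighbor $p+e_w$, and $w\neq u$ by the maximality of $p_u$.
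We take $b^1=b^0+e_w$ and continue arbitrarily.
Then $H_v(b^i)\subseteq H_v(p+e_w)$ is free for every $i\geq1$.
The rungs are $Z_v(b^0)+v,\ Z_v(b^1)+v,\ \dots,\ Z_v(b^g)+v$.
\end{itemize}
Apply Lemma~\ref{lem:realize} with $A=N(v)-u$.
All listed sets are covers of $T^u_v$, and fewer than $|T^u_v|$ slides lead from $Z_v(b^i)+v$ to $Z_v(b^{i+1})$.
The first step in Case~1 needs no slide.
The last rung has the size stated in~\eqref{eq:h}.
\end{proof}

A label $(l',h',H')$ is \emph{at least as good as} $(l,h,H)$ if $h'\geq h$ and either $l'<l$, or $l'=l$ and $H'\subseteq H$.
This relation is transitive.
When the labels of the arcs $(v,w)$ are replaced by labels at least as good, a vector $p$ in range stays in range and $H_v(p)$ can only shrink.
The new local graph therefore contains the old one.

\subsection{The Sweep}

Root $T$ at a vertex $\rho$.
A \emph{tour} is the closed depth-first walk from $\rho$ that traverses each arc once.
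Algorithm~\ref{alg:sweep} moves a \emph{head} along successive tours.
It maintains a cover $X\in[S]$ and one ladder for every arc.
A tour is \emph{quiet} if it changes no $l_{uv}$ and no $h_{uv}$, and changes no $H_{uv}$ from empty to nonempty or conversely.
The sets $C_v$ may be large, and the implementation in Section~\ref{sec:alg} never lists them.

\begin{algorithm}[ht]
\caption{The sweep}\label{alg:sweep}
\KwIn{a cover $S$}
$X\gets S$; put the head on $\rho$; $C_v\gets\{p_v(S)\}$ for every vertex $v$\;
Give every arc $(u,v)$ the ladder whose only rung is $S\cap T^u_v$\;
\Repeat{the tour was quiet}{
\ForEach{arc $(v,u)$, in the order of the tour}{
Choose a $u$-extremal $p\in C_v$, and transform $X$ into $X_v(p)$ along a walk in $L_v$\;
Replace the ladder of $(u,v)$ by the ladder of Lemma~\ref{lem:build}\;
Move the head from $v$ to $u$\;
$C_u\gets$ the component of $L_u$ containing $p_u(X)$\;
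}
}
\end{algorithm}

We call one pass through the inner loop a \emph{step}.
An arc $(u,v)$ is \emph{active} when the head is outside $T^u_v$.
The ladder of $(u,v)$ is rebuilt exactly when the arc becomes active.
While $(u,v)$ is active, the arcs $(v,w)$ with $w\neq u$ are active and keep their ladders.
By Lemma~\ref{lem:build} and the choice of the initial ladders, every active arc $(u,v)$ thus has two properties with respect to the current ladders:
\begin{enumerate}[({A}1)]
\item each of its rungs restricts to a rung of $(v,w)$ for every $w\in N(v)-u$;
\item $H_{uv}$ is empty or equals $\{v\}\cup\bigcup_{w\in N(v)-u}H_{vw}$.
\end{enumerate}

It follows that the algorithm is well defined.
Indeed, whenever the head is on $v$, the set $X\cap T^v_w$ is a rung of $(v,w)$ for every $w\in N(v)$.
This holds initially and during a walk in $L_v$.
After the head moves to $u$, it holds for $(u,v)$ by construction and for the other arcs leaving $u$ by (A1) for $(v,u)$.
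Since $X$ is a cover, Lemma~\ref{lem:realize}(a) gives $p_v(X)\in L_v$ and $X=X_v(p_v(X))$.
In particular, every vector of $C_v$ is the profile at $v$ of a member of $[S]$.

The sweep keeps undoing its own rearrangements, but the next lemma shows that it loses nothing by doing so.

\begin{lemma}\label{lem:monotone}
In every step, the new label is at least as good as the label it replaces, and the new set $C_u$ contains the set it replaces.
\end{lemma}

\begin{proof}
We use induction on the number of steps, and in each step we treat the label first.

\emph{Labels.}
Let $(l,h,H)$ and $(l',h',H')$ be the old and new labels of $(u,v)$.
They were computed from values $C$ and $C'$ of $C_v$ and from labels $(l_w,h_w,H_w)$ and $(l'_w,h'_w,H'_w)$ of the arcs $(v,w)$ with $w\in N(v)-u$.
An initial label also satisfies \eqref{eq:l}, \eqref{eq:H} and~\eqref{eq:tight}, with $C=\{p_v(S)\}$ and the initial labels of these arcs, and it has $h=l$.
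By induction, $C\subseteq C'$, and each $(l'_w,h'_w,H'_w)$ is at least as good as $(l_w,h_w,H_w)$.

Equation~\eqref{eq:l} gives $l'\leq l$.
Suppose that $l'=l$ and $H'\neq\emptyset$.
No occupied vector of $C'$ attains the common maximum, so none of $C$ does, and $H\neq\emptyset$.
By~\eqref{eq:tight}, we have $\sum_w l'_w=\sum_w l_w$.
Hence, $l'_w=l_w$ and $H'_w\subseteq H_w$ for every $w$, and~\eqref{eq:H} gives $H'\subseteq H$.

If $C'$ has a vacant vector, then $h'=1+\sum_wh'_w\geq1+\sum_wh_w\geq h$, where the last inequality holds because every old rung restricts to rungs of the old ladders of the arcs $(v,w)$.
Otherwise, $C'$ is a single occupied vector, so $C=C'$ and $h'=l'=l=h$.

\emph{Components.}
To match the notation of Lemma~\ref{lem:build}, let the head arrive at $v$ from $u$.
If it has never been on $v$, then $(u,v)$ still has its initial ladder.
Thus, $X\cap T^u_v=S\cap T^u_v$ and $p_v(X)=p_v(S)$, as required.

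Otherwise, the head last left $v$ toward $u$, and the ladder of $(u,v)$ was built at that time from a $u$-extremal vector $p$ of the old $C_v$.
Since then, the ladders of the arcs $(v,w)$ with $w\neq u$ have not changed.
The label of $(v,u)$ has just been replaced by one at least as good.
Hence, the new $L_v$ contains the old one, and it suffices to join $p$ to $p_v(X)$ in the new $L_v$.

The set $X\cap T^u_v$ is a rung of $(u,v)$.
If it is the bottom rung, then $p_v(X)=p$.
Otherwise, it is $Z_v(b^i)+v$ for some $i$, in the notation of the proof of Lemma~\ref{lem:build}.
Let $x^j$ be the occupied vector and $y^j$ the vacant vector that agree with $b^j$ outside the coordinate $u$.
In the sequence
\[
y^0,\ x^0,\ y^1,\ x^1,\ \dots,\ y^i,\ x^i,
\]
consecutive members differ by a unit vector, and $x^i=p_v(X)$.
If $p$ is vacant, then $p=y^0$.
Otherwise, $p=x^0$, and we omit $y^0$.
Along the sequence, the coordinate $u$ never increases.
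It starts at $p_u$, which is at most the old $h_{vu}$ and hence at most the new one.
It ends at $|X\cap T^v_u|$, which is the new $l_{vu}$ because $X\cap T^v_u$ is the bottom rung of the ladder just built.
All members are therefore in range.
Finally, $y^j_u=x^j_u+1>l_{vu}$, so $H_v(y^j)=H_v(b^j)$, and this set is free by the construction of the ladder.
Thus, the sequence is a walk in the new $L_v$.
\end{proof}

Monotonicity bounds the number of tours.

\begin{lemma}\label{lem:stable}
Algorithm~\ref{alg:sweep} stops after $O(n^2)$ tours.
At that point, for the final labels, every $C_v$ is a component of $L_v$ containing $p_v(S)$, and every arc $(u,v)$ satisfies \eqref{eq:l}--\eqref{eq:tight} with $C=C_v$.
\end{lemma}

\begin{proof}
We count the changes and then examine the quiet tour.
The numbers $l_{uv}$ and $h_{uv}$ lie between $0$ and $n-1$.
By Lemma~\ref{lem:monotone}, $h_{uv}$ never decreases, $l_{uv}$ never increases, and an empty $H_{uv}$ can become nonempty only when $l_{uv}$ decreases.
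Each arc therefore prevents at most $3n$ tours from being quiet, and there are $2(n-1)$ arcs.

By (A2) and induction on $|T^u_v|$, the set $H_{uv}$ of an active arc is determined by which of the sets $H_{xy}$ are empty.
During the quiet tour, each arc thus has the same label whenever it is active.
This is its final label, since the arc is rebuilt once in that tour and is active immediately afterwards.
Hence, at every visit of the head to $v$ during the tour, $L_v$ is the final local graph.
The set $C_v$ is a component of this graph and can only grow, so it is the same at all these visits, and it contains its initial member $p_v(S)$.
Lemma~\ref{lem:build}, applied when $(u,v)$ is rebuilt, gives the stated equations.
\end{proof}

\subsection{The Characterization}

From now on, the labels and the sets $C_v$ are the final ones for the input $S$.
A cover $X$ of size $K$ \emph{conforms} to $S$ if $p_v(X)\in C_v$ for every $v$.
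The sweep uses only very special TS-sequences.
The following lemma shows that other sequences produce no further profile.

\begin{lemma}\label{lem:closure}
If $X$ conforms to $S$, then so does every member of $[X]$.
In particular, $C_v=\{p_v(X):X\in[S]\}$ for every $v$.
\end{lemma}

\begin{proof}
We first show that a conforming cover $X$ satisfies, for every arc $(u,v)$,
\begin{equation}\label{eq:shadow}
|X\cap T^u_v|=l_{uv}\quad\Longrightarrow\quad X\cap H_{uv}=\emptyset.
\end{equation}
We use induction on $|T^u_v|$ and may assume that $H_{uv}\neq\emptyset$.
The vector $p_v(X)$ attains the maximum in~\eqref{eq:l}.
By~\eqref{eq:tight}, we have $v\notin X$ and $|X\cap T^v_w|=l_{vw}$ for all $w\in N(v)-u$.
The induction hypothesis and~\eqref{eq:H} give~\eqref{eq:shadow}.

Now let a slide $u\to v$ turn $X$ into a cover $X'$.
Only the profiles at $u$ and $v$ change.

At $u$, the new profile is $p'=p_u(X)+e_v$.
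Since $p_v(X)\in C_v$ is vacant, \eqref{eq:h} gives
\[
p'_v=1+\sum_{w\in N(v)-u}|X\cap T^v_w|\leq1+\sum_{w\in N(v)-u}h_{vw}=h_{uv},
\]
so $p'$ is in range.
As $p'_v>l_{uv}$, the set $H_u(p')$ consists of $u$ and of sets $H_{uy}$ with $y\neq v$ and $|X\cap T^u_y|=l_{uy}$.
By~\eqref{eq:shadow}, it is disjoint from the cover $X'$, so it is free.
Thus, $p'$ is a neighbor of $p_u(X)$ in $L_u$, and $p'\in C_u$.

At $v$, the new profile is the occupied vector $p_v(X)-e_u$.
Its coordinate $u$ equals $K-p'_v$, which is at least $l_{vu}$ by~\eqref{eq:l} for the arc $(v,u)$.
Hence, this vector is in range, and it lies in $C_v$.

So $X'$ conforms to $S$, and the first assertion follows by induction on the number of slides.
For the second, $S$ conforms to itself by Lemma~\ref{lem:stable}, and we have already seen that every vector of $C_v$ is the profile of a member of $[S]$.
\end{proof}

It remains to join two covers for which the sweep finds the same profiles.

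\begin{lemma}\label{lem:sync}
Suppose that the sweeps of two covers $S,S'$ of equal size end with the same set $C_v$ for every $v$.
Then one more tour of each sweep, followed by one walk in $L_\rho$, brings the two current covers to the same cover.
\end{lemma}

\begin{proof}
We make the second sweep copy the choices of the first.
By induction on $|T^u_v|$, equations \eqref{eq:l}--\eqref{eq:h} determine all labels from the sets $C_v$.
The two sweeps therefore have the same labels and the same local graphs.
A further step changes no label, by these equations.
It also changes no $C_v$, since $C_v$ can only grow and is already a component of the unchanged graph $L_v$.
In every step of the additional tour, both sweeps can thus use the same extremal vector and the same vectors $b^i$ in Lemma~\ref{lem:build}.

Let $u$ be the parent of $v$.
The tour rebuilds the ladder of $(u,v)$ after it has rebuilt the ladders of all arcs $(v,w)$ with $w$ a child of $v$.
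The new rungs depend only on those ladders and on the common choices.
By induction on $|T^u_v|$, the ladder of $(u,v)$ has the same rungs in both sweeps.
After the tour, the current covers are $X_\rho(p)$ and $X_\rho(p')$ for the same rungs and for some $p,p'\in C_\rho$.
A walk from $p$ to $p'$ in $L_\rho$ joins them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The condition is clearly necessary.
Conversely, let $C_v$ and $C'_v$ be the final sets of the sweeps of $S$ and $S'$.
By the second assertion of Lemma~\ref{lem:closure}, the condition says that $S'$ conforms to $S$ and $S$ conforms to $S'$.
Then all members of $[S']$ conform to $S$, so $C'_v\subseteq C_v$ for every $v$.
By symmetry, equality holds.
Lemma~\ref{lem:sync} shows that $S$ and $S'$ reach a common cover.
\end{proof}

\section{Algorithm for Trees}\label{sec:alg}

The preceding proof is an algorithm once we can search the local graphs, which may have exponentially many vertices.
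We first reduce this search to a search among certain sets of neighbors.
We then show that few such sets are needed in each of our three settings.

\subsection{Searching a Local Graph}

Fix a vertex $v$, a neighbor $u$, and ladders for the arcs leaving $v$.
Let
\[
I=\{w\in N(v):l_{vw}<h_{vw}\},
\qquad
\cU=\Bigl\{Y\subseteq I:\{v\}\cup\bigcup_{w\in N(v)\setminus Y}H_{vw}\text{ is free}\Bigr\}.
\]
The family $\cU$ is closed under taking supersets in $I$.
A \emph{test} asks whether a given set belongs to $\cU$.

A \emph{chain partition} is a partition of $I$ into linearly ordered \emph{chains} with two properties.
First, if $u\in I$, then $\{u\}$ is a chain.
Second, if $Y\in\cU$, $i\in Y$, and $j\notin Y$ precedes $i$ in the same chain, then $Y-i+j\in\cU$.
A subset of $I$ is \emph{initial} if it meets every chain in a prefix.
A \emph{basis} is a list $\cB$ of initial members of $\cU$ such that every initial member of $\cU$ contains a member of $\cB$.

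\begin{lemma}\label{lem:local}
Given a chain partition and a basis with at most $\beta$ members, where $\beta\geq1$, each of the following tasks takes $O(\beta^2n+\beta n^2)$ time and $O(|N(v)|)$ tests.
\begin{enumerate}[(a)]
\item For $p,p'\in L_v$, find a walk from $p$ to $p'$ with $O(\beta n)$ edges, or report that they lie in different components.
\item For $p\in L_v$, find a $u$-extremal vector of its component.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass from vectors to their supports and then from supports to the basis.
Subtract $l_{vw}$ from each coordinate $w$, and let $r_w=h_{vw}-l_{vw}$ and $m=K-\sum_wl_{vw}$.
The vertices of $L_v$ become the integer vectors $0\leq s\leq r$ such that either $|s|=m-1$, or $|s|=m$ and $\supp s\in\cU$.
The latter are the vacant ones.
With $|N(v)|$ tests, we find a vacant neighbor of an occupied vector or learn that the vector is isolated.
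We may therefore assume that the given vectors are vacant, and in particular that $m\leq|r|$.
Two distinct vacant vectors have a common neighbor exactly when they differ by the \emph{transfer} of one unit from one coordinate to another.

\emph{Supports.}
Let $J$ be the graph on the sets $Y\in\cU$ with $|Y|\leq m$, in which $Y$ and $Y'$ are adjacent if $|Y\cup Y'|\leq m+1$.
For $Y\in J$, let $R(Y)$ consist of the vectors $0\leq s\leq r$ with $|s|=m$ and $Y\subseteq\supp s$.
This set is nonempty, and its members are vacant vertices of $L_v$.
Any two of them are joined by at most $m\leq n$ transfers inside $R(Y)$, since we can repeatedly move a unit from a coordinate that is too large to one that is too small.

If two vacant vertices differ by a transfer, their supports are equal or adjacent in $J$.
Conversely, let $Y,Y'$ be adjacent in $J$ and let $s\in R(Y)$.
We claim that at most $|Y'\setminus Y|$ transfers through vacant vertices lead from $s$ into $R(Y')$.
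While some $j\in Y'$ has $s_j=0$, we transfer a unit to $j$ as follows.
\begin{itemize}
\item \textbf{Case 1: some $i$ has $s_i\geq2$, or has $s_i=1$ and $i\notin Y\cup Y'$.}
We take the unit from $i$.
The vector stays in $R(Y)$, and it has one fewer zero in $Y'$.
\item \textbf{Case 2: there is no such $i$.}
Then $s$ is a zero-one vector whose support has $m$ elements and lies in $(Y\cup Y')-j$.
Hence, the support is this whole set and $|Y\cup Y'|=m+1>|Y'|$.
We take the unit from some $i\in Y\setminus Y'$, and the result lies in $R(Y')$.
\end{itemize}
This proves the claim.
Thus, two vacant vertices are in the same component of $L_v$ exactly when their supports are in the same component of $J$.

\emph{The basis.}
For $Y\in J$, let $Y^\uparrow$ be the initial set with as many elements as $Y$ in each chain.
At most $|Y|$ replacements of an element by an earlier one lead from $Y$ to $Y^\uparrow$, and each is an edge of $J$.
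Choose $Y^*\in\cB$ with $Y^*\subseteq Y^\uparrow$; this set is equal or adjacent to $Y^\uparrow$ in $J$.
Counting in each chain gives, for all $Y_1,Y_2\in J$,
\[
|Y_1^*\cup Y_2^*|\leq|Y_1^\uparrow\cup Y_2^\uparrow|\leq|Y_1\cup Y_2|.
\]
Let $J^*$ be the subgraph of $J$ induced by the members of $\cB$ of size at most $m$.
It follows that $Y_1$ and $Y_2$ are in the same component of $J$ exactly when $Y_1^*$ and $Y_2^*$ are in the same component of $J^*$.

For (a), we construct and search $J^*$ in $O(\beta^2n)$ time.
By the claim, each replacement costs at most one transfer and each edge of $J^*$ at most $n$ transfers.
We obtain a walk with $O(\beta n)$ transfers, each found in $O(n)$ time.

For (b), the maximum of $s_u$ on $R(Y)$ is $\min(r_u,\,m-|Y-u|)$, and a vector attaining it is found greedily.
Since $u$ is alone in its chain or lies outside $I$, we have $|Y^*-u|\leq|Y-u|$.
Every occupied vector of the component lies below a vacant neighbor.
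The maximum of $s_u$ in the component is therefore attained by a vector $s\in R(Y)$ for some $Y$ in the corresponding component of $J^*$.
If $s_w>0$ for some $w\neq u$, then $s-e_w$ is $u$-extremal.
Otherwise, $s_u=m$, no occupied vector attains the maximum, and $s$ is $u$-extremal.
\end{proof}

We can now bound the cost of the whole construction.

\begin{lemma}\label{lem:time}
Suppose that, for all $v$, $u$ and all ladders, one can compute a chain partition and a basis with at most $\beta$ members, and answer $|N(v)|$ tests, in time $\gamma$.
Then, for two covers $S,S'$, one can find a TS-sequence with $O(\beta n^5)$ slides, or report that no TS-sequence exists, in $O\bigl(n^3(\gamma+\beta^2n+\beta n^2)\bigr)$ time.
\end{lemma}

\begin{proof}
We implement the proof of Theorem~\ref{thm:char}.
If $|S|\neq|S'|$, we reject.
Otherwise, we run Algorithm~\ref{alg:sweep} on both covers, which takes $O(n^3)$ steps by Lemma~\ref{lem:stable}.
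In one step, Lemma~\ref{lem:local} finds an extremal vector and a walk to it.
Executing the walk takes $O(\beta n^2)$ slides by Lemma~\ref{lem:realize}.
The new ladder has at most $n$ rungs, each with fewer than $n$ stored slides, and it is built with $O(n^2)$ time and $|N(v)|$ tests.

Next, we check whether each of $S,S'$ conforms to the other.
Since $C_v$ is the component of $p_v(S)$ in the final $L_v$, and similarly for $S'$, this takes $2n$ calls of Lemma~\ref{lem:local}(a), each preceded by a check that the second vector is a vertex of the local graph.
If a check fails, we reject by Lemma~\ref{lem:closure}.
Otherwise, the two sweeps have the same sets $C_v$, as in the proof of Theorem~\ref{thm:char}.
We perform the $O(n)$ additional steps of Lemma~\ref{lem:sync}.
The output consists of the slides made from $S$, followed by the reverse of the slides made from $S'$.
\end{proof}

\subsection{Proofs of the Algorithmic Theorems}

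It remains to supply chain partitions and bases.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We make every element of $I$ a chain by itself and take $\cB=\cU$.
A set is free exactly when its complement is a cover, so $2^\Delta$ queries list $\cU$ and answer all tests at this vertex.
Lemma~\ref{lem:time} applies with $\beta=2^\Delta$ and $\gamma=O(2^\Delta n)$.
\end{proof}

For Theorem~\ref{thm:cmso}, we use the standard translation of CMSO into automata on unordered trees~\cite{Courcelle,BT}, in the following form.
From a CMSO formula $\psi(X)$, one can compute a finite set $Q$ of states, a set of accepting states, an integer $\theta\geq1$, and a transition rule with this property.
Root a colored tree at any vertex, mark a vertex set $X$, and assign states from the leaves upward.
The rule determines the state of a vertex from its colors, its membership in $X$, and the numbers $\min(n_q,\theta)$ and $n_q\bmod\theta$ for $q\in Q$, where $n_q$ is the number of its children in state $q$.
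Then $\psi(X)$ holds exactly when the state of the root is accepting.

\begin{proof}[Proof of Theorem~\ref{thm:cmso}]
We group the neighbors by the effect of their shadows on the automaton.
Let $\psi(X)$ say that no nonempty connected subset of $X$ satisfies $\varphi$, so that $\psi$ defines the free sets.
Root $T$ at $v$.
The \emph{type} of $w\in I-u$ is the pair $(q,q')$ of states that $w$ receives when the marked part of $T^v_w$ is empty and when it is $H_{vw}$, respectively.
The chains are the classes $I_1,\dots,I_a$ of equal type, in any order, together with $\{u\}$ if $u\in I$.
There are $a\leq|Q|^2$ classes.
Whether $Y\in\cU$ depends only on the numbers $c_j=|Y\cap I_j|$ and on whether $u\in Y$, so this is a chain partition.

Suppose that $Y\in\cU$ and $2\theta\leq c_j\leq|I_j|-\theta$, where $I_j$ has type $(q,q')$.
Removing $\theta$ elements of $I_j$ from $Y$ changes the state of $\theta$ children of $v$ from $q$ to $q'$.
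Both $n_q$ and $n_{q'}$ are at least $\theta$ before and after the change, and their residues modulo $\theta$ stay the same.
The smaller set therefore lies in $\cU$ as well.
Hence, the initial members of $\cU$ in which every $c_j$ satisfies $c_j<2\theta$ or $c_j>|I_j|-\theta$ form a basis.
There are at most $\beta=2(3\theta)^{|Q|^2}$ initial sets with such counts, and we test them all.
Computing the types or answering one test takes time linear in $n$, with a constant depending only on $\varphi$.
Lemma~\ref{lem:time} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We give each $w\in N(v)$ a weight, and we make $I-u$ one chain, ordered by nonincreasing weight.
Recall that each $H_{vw}$ is free.
\begin{enumerate}[(a)]
\item The weight of $w$ is the number of vertices of a longest path in $H_{vw}$ starting at $w$, or zero if $H_{vw}$ is empty.
Then $Y\in\cU$ exactly when the two largest weights in $N(v)\setminus Y$ sum to at most $k-2$, where missing weights count as zero.
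\item The weight is $|H_{vw}|$.
Then $Y\in\cU$ exactly when the weights in $N(v)\setminus Y$ sum to at most $k-2$.
\item The weight is $0$ if $H_{vw}$ is empty, $k$ if $w$ has $k-1$ neighbors in $H_{vw}$, and $1$ otherwise.
Then $Y\in\cU$ exactly when the weights in $N(v)\setminus Y$ sum to at most $k-1$.
\item The weight is $0$ if $H_{vw}+v$ is free and $1$ otherwise.
A ball containing $v$ either contains all of $N(v)$ or lies in $T^v_w+v$ for a single $w$.
Hence, a nonempty $Y$ lies in $\cU$ exactly when $\{v\}$ is free and all weights in $N(v)\setminus Y$ are zero.
\end{enumerate}
In each case, replacing an element of $Y\in\cU$ by one of at least the same weight keeps $Y$ in $\cU$, so we have a chain partition.
The smallest initial member of $\cU$ containing $u$ and the smallest one avoiding $u$, as far as they exist, form a basis.
There are $O(n)$ initial sets, and each weight and each test takes $O(n)$ time.
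In (d), we keep only the smallest ball at each center, and we decide whether a set is free by one breadth-first search from its complement.
Lemma~\ref{lem:time} applies with $\beta=2$ and $\gamma=O(n^2)$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}.
The problems in (a) and (c) lie in $\PSPACE$ by Savitch's theorem, since covers can be recognized in polynomial time.

\subsection{Stars}

A \emph{jump} replaces one element of a set by an arbitrary element outside it.
On a star, the token jumping problem of Section~\ref{sec:alg} can be arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a) and (b)]
We use families in which every obstruction contains the center $c$ of the star.
Then every set containing $c$ is a cover, and a TS-sequence alternates between covers that contain $c$ and covers that avoid $c$.
Two distinct covers avoiding $c$ are two slides apart exactly when they differ by a jump.

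For (a), we reduce from reachability of vertex covers of a graph $G$ by jumps, which is $\PSPACE$-complete~\cite{Ito,KMM}.
The leaves are the vertices of $G$, and the obstructions are the sets $\{x,c,y\}$ with $xy\in E(G)$.
The covers avoiding $c$ are exactly the vertex covers of $G$.

For (b), the $d$-dimensional hypercube has an induced path $P$ with $\Omega(2^d)$ vertices~\cite{AK}.
Let the star $T$ have $2d$ leaves $x_i^0,x_i^1$ for $1\leq i\leq d$, and encode $z\in\{0,1\}^d$ by $\{x_1^{z_1},\dots,x_d^{z_d}\}$.
The obstructions are the sets $V(T)\setminus Y$, where $Y$ is a set of $d$ leaves that encodes no vertex of $P$.
The covers of size $d$ avoiding $c$ are then exactly the encodings of vertices of $P$.
Two encodings differ by a jump exactly when they encode adjacent vertices.
The two ends of $P$ thus give covers at finite distance $\Omega(2^d)$.
\end{proof}

\subsection{Cacti}

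On a tree, a branch that cannot bring a token to its root has a unique best shadow.
A single triangle lets it alternate between two incomparable shadows and so store a bit.

We reduce from Nondeterministic Constraint Logic~\cite{HearnDemaine}.
An instance is a graph of maximum degree three with a constraint at each vertex on the orientations of its incident edges, together with two legal orientations.
The question is whether one can be turned into the other by reversing one edge at a time through legal orientations.
Van der Zanden~\cite{Zanden} proved that this is $\PSPACE$-complete on graphs of bandwidth at most $c$, for some constant $c$.
A vertex ordering of that bandwidth can be found in polynomial time~\cite{Saxe}.

Regard the edges as Boolean variables $x_1,\dots,x_\mu$, ordered by their first endpoints, and write each constraint as a conjunction of nonempty clauses without repeated variables.
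Every clause then lies within $3(c+1)$ consecutive variables.
It is thus $\PSPACE$-hard to decide whether two satisfying assignments of such a formula are joined by single flips through satisfying assignments.
The \emph{pattern} at $i$ is the set of clauses whose first variable is $x_i$, with all indices shifted by $-i$.
The number of possible patterns is a constant, and we number them $1,2,\dots$ independently of the instance.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
We store each variable in a triangle and let cycle lengths play the role of colors.
The graph $G$ starts from a path $s_3,s_4,\dots,s_{4\mu}$.
For every $i\in\{1,\dots,\mu\}$, we add the following parts.
\begin{itemize}
\item A triangle $a_ib_ir_i$, with an edge from $r_i$ to $s_{4i}$.
\item A $4$-cycle joined by one edge to $a_i$, and a $5$-cycle joined by one edge to $b_i$.
Let $A_i$ consist of $a_i$ and this $4$-cycle, and let $B_i$ consist of $b_i$ and this $5$-cycle.
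\item A cycle $D_i$ of length $5+\pi$, where $\pi$ is the number of the pattern at $i$, joined by one edge to $s_{4i-1}$.
\end{itemize}
The graph $G$ is a cactus of maximum degree three.

Let $F_0$ be the graph induced by $A_i\cup B_i$, that is, a $4$-cycle and a $5$-cycle joined by a path with three edges.
Its only copies in $G$ are on the sets $A_i\cup B_i$.
For a clause $\kappa$ with first variable $x_i$, define a subgraph $F_\kappa$ as follows.
It contains $D_i$.
For each literal of $\kappa$, say on $x_t$, it contains the cycle of $A_t$ if the literal is positive and the cycle of $B_t$ if it is negative, together with the shortest path from $D_i$ to that cycle.
This path has $4(t-i)+5$ edges.
Up to isomorphism, $F_\kappa$ is determined by the pattern at $i$ and by the shifted clause.
The family $\cG$ consists of $F_0$ and of these graphs for all patterns and all their clauses.
It is finite and does not depend on the instance.

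We check that there are no unintended copies.
Exactly two paths join $D_i$ to the cycle of $A_t$ while meeting these cycles only in their ends, and the same holds for $B_t$.
They have $|4(t-i)+1|+4$ and $|4(t-i)+1|+5$ edges.
Modulo four, these numbers are $1$ and $2$ if $t\geq i$, and they are $3$ and $0$ if $t<i$.
Consider a copy in $G$ of the member of $\cG$ given by a pattern and one of its clauses.
Its longest cycle is some $D_i$, whose length shows that this is the pattern at $i$.
Each of its other cycles is joined to $D_i$ by a path of length $1$ modulo four.
This must be the shorter path to a variable $x_t$ with $t\geq i$, and its length determines $t-i$.
The length of the cycle determines the sign of the literal.
Hence, the copy is $F_\kappa$ for a clause $\kappa$ of the formula.

We use $\mu$ tokens.
Every cover of this size has exactly one token in each $A_i\cup B_i$ and no other token.
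Let $x_i$ be true if its token lies in $A_i$ and false if it lies in $B_i$.
Such a placement meets $F_\kappa$ exactly when the assignment satisfies $\kappa$, so it is a cover exactly when the assignment satisfies the formula.
Slides inside $A_i$ or $B_i$ do not change the assignment, and they connect all placements with the same assignment.
The only other slides between covers use an edge $a_ib_i$ and flip $x_i$.
Thus, two covers of size $\mu$ are reachable from one another exactly when their assignments are joined by flips.
\end{proof}

\begin{remark}\label{rem:disconnected}
If obstructions may be disconnected, the same formulas give $\PSPACE$-hardness on colored paths for one first-order definable family.
Take the path $a_1,b_1,\dots,a_\mu,b_\mu$, and let the color of a vertex record its letter, its index modulo three, and the pattern at its index.
The obstructions are the edges $a_ib_i$ and, for each clause, the set containing $a_t$ for every positive literal $x_t$ and $b_t$ for every negative literal $\neg x_t$.
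With $\mu$ tokens, covers are again satisfying assignments and slides are flips.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

On trees, the difficulty of sliding covers lies entirely in the token jumping problems at single vertices.
These problems are easy for CMSO-definable families, for bounded degree, and for the families of Theorem~\ref{thm:uniform}, while they can be $\PSPACE$-complete in general.

We have not tried to optimize the exponent five, and our results do not address the finer questions of Hoang~\cite{Hoang26} on quadratic length and linear decision time for $k$-PVCs.
It would be interesting to know whether a shortest TS-sequence can be found in polynomial time for every fixed CMSO-definable family.
Finally, the family in Theorem~\ref{thm:hard}(c) was built for the reduction.
The theorem does not determine the complexity of natural families, such as paths on $k$ vertices, on cacti or block graphs.

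\end{document}
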